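\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A Variational Analysis of PCA in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large is the excess risk of principal component analysis when the dimension is comparable to the sample size $n$ and the data have no known structure? We give a formula. Suppose that the one-dimensional marginals of $X$ have bounded moments of some order $p>4$ and that $|X|^2=O(n)$. In every dimension and for every rank $k$, we determine the expected sum of the $k$ largest eigenvalues of any bounded additive perturbation of the empirical covariance, up to an error $O(kn^{-c})$. Differentiating gives the expected excess risk. The formula is built from the matrix function $Z\mapsto\E[XX^T/(1-X^TZX/n)]$. It needs no eigengap, no independence of coordinates, and no concentration of norms or quadratic forms. It also shows that fourth moments, which determine the limiting risk in fixed dimension, do not determine it in high dimension. The key result is that $Z^{-1}$ plus this function bounds the empirical covariance in the Loewner order, up to a vanishing error, for every admissible $Z$. This fails for $p=4$.
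\end{abstract}

\section{Introduction}

Principal component analysis (PCA) is routinely applied to data that have as many coordinates as samples, with unknown dependence among the coordinates. El Hanchi, Erdogdu and Maddison \cite{EEM} asked which feature of the distribution governs its excess risk, and settled the question in fixed dimension. Let $(\lambda_j,u_j)$ be the eigenpairs of the covariance of $X\in\R^d$. If $\lambda_k>\lambda_{k+1}$, then $n$ times the excess risk of rank-$k$ PCA has a limit law with mean
\begin{equation}\label{eq:classical}
\frac12\sum_{j\le k}\sum_{i>k}\frac{\E[\langle u_i,X\rangle^2\langle u_j,X\rangle^2]}{\lambda_j-\lambda_i}.
\end{equation}
They also prove a finite-sample bound of this order once $n$ exceeds a threshold, and they name the eigengap condition and the size of that threshold as the main limitations. The range in which PCA passes from failure to success lies below the threshold.

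Two lines of work reach this range. The first proves inequalities under moment or tail conditions, for the excess risk \cite{RW,Wahl} or for the error of the empirical covariance \cite{SV,Tik,AZ}. It loses constant factors, so it cannot locate a transition. The second is random matrix theory, which gives exact limits \cite{BBP,Paul,LP} but assumes structure. Its general results require quadratic forms in $X$ to concentrate \cite{BZ,CT,FMPW,MM,CL}, possibly after conditioning on a radius \cite{EK}. The recent expansion of the excess risk in \cite{DLH} assumes such concentration too, together with an effective rank $o(n)$ and a separated leading block of bounded size.

Sharp matrix concentration inequalities \cite{BH,BCSH} need no structure. They compare the empirical covariance with a Gaussian or semicircular model that depends on the fourth moments of $X$. The error of the comparison involves the size $|X|^2/n$ of one summand, and is not small when $d$ is of order $n$.

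We work instead with a function that retains the moments of all orders,
\begin{equation}\label{eq:T}
\T(Z)=\E\left[\frac{XX^T}{1-X^TZX/n}\right].
\end{equation}
Our starting observation is that $X^TZX$ need not concentrate. It is enough that, for a \emph{fixed} vector, the quadratic form of the resolvent concentrates over the rest of the sample, and this requires only moments of marginals.

Theorem~\ref{thm:risk} expresses the expected excess risk through this function, for every dimension and rank. Theorem~\ref{thm:law} identifies, to first order, the law of each leading empirical eigenvalue, including the case where it stays random. Theorem~\ref{thm:proj} gives the expected PCA projector when the rank is large. The first two rest on Proposition~\ref{prop:loewner}, a sharp Loewner bound on the empirical covariance.

Section~\ref{sec:setup} sets up the problem and defines the deterministic objects. Section~\ref{sec:risk} treats the excess risk, Section~\ref{sec:loewner} the Loewner bound and the eigenvalues, and Section~\ref{sec:proj} the projector. Section~\ref{sec:disc} discusses what remains open. All proofs are in the Appendix.

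\section{Problem setup \& Background}\label{sec:setup}

Let $X_1,\dots,X_n$ be independent copies of $X\in\R^d$, and put $x=X/\sqrt n$ and $x_i=X_i/\sqrt n$. Write $\Sigma=\E[XX^T]$ and $\Sigma_n=\sum_i x_ix_i^T$. For a symmetric matrix $A$, let $\lambda_1(A)\ge\dots\ge\lambda_d(A)$ be its eigenvalues and $\Lambda_k(A)=\sum_{j\le k}\lambda_j(A)$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm, and identify scalars with multiples of the identity.

Fix $k\le d$. Let $P_n$ and $P_*$ be projectors onto $k$ leading eigenvectors of $\Sigma_n$ and $\Sigma$, with ties broken by any measurable rule. For the reconstruction risk $R(P)=\frac12\E|X-PX|^2$, the excess risk of PCA is
\[
\mathcal E_n=R(P_n)-R(P_*)=\tfrac12\big(\Lambda_k(\Sigma)-\Tr(\Sigma P_n)\big).
\]

\begin{assumption}\label{as}
For some $p\ge4$ and $K\ge1$, we have $\sup_{|v|=1}\E|\langle v,X\rangle|^p\le1$ and $|X|^2\le Kn$ almost surely.
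\end{assumption}

The first condition fixes the scale and gives $\|\Sigma\|\le1$. The second allows $\Tr\Sigma$ to be of order $n$. The law of $X$ may depend on $n$, and $d$ is unrestricted. Constants $C,c>0$ depend only on $p$.

\subsection{Background on the function $\T$}

The function \eqref{eq:T} is the $R$-transform of an operator-valued free compound Poisson element \cite{Spe}, although our proofs use no free probability. For each real symmetric matrix $B$ we define two predictions of $\E\Lambda_k(\Sigma_n+B)$.

\textbf{Large ranks.} For $\im z>0$, the equation
\begin{equation}\label{eq:fp}
Q^{-1}=z-B-\T(Q)
\end{equation}
has a unique complex symmetric solution with $\im Q\prec0$. It has the form $Q=\int\mu_B(d\lambda)/(z-\lambda)$, where $\mu_B$ is a measure with positive semidefinite values and total mass $I$ (Appendix~\ref{app:fp}). The scalar measure $\nu_B=\Tr\mu_B$ has mass $d$ and predicts the eigenvalue counts. We set
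\[
\bar F_k(B)=\min_{t\in\R}\Big\{kt+\int(\lambda-t)_+\,\nu_B(d\lambda)\Big\},
\]
the integral of $\lambda$ over the top $k$ units of mass of $\nu_B$.

\textbf{Small ranks.} A \emph{certificate} is a real matrix $Z\succ0$ together with a Borel set $\Omega\subset\{y:y^TZy<1\}$ such that
\[
\T_\Omega(Z)=\E\left[\one\{x\in\Omega\}\frac{XX^T}{1-x^TZx}\right]
\]
is finite. Let $a_t(Z,\Omega)$ be the number of eigenvalues of $B+Z^{-1}+\T_\Omega(Z)$ that exceed $t$. Let $b(\Omega)=\#\{i:x_i\notin\Omega\}$, a binomial variable. For $j\le d$ define
\begin{equation}\label{eq:pi}
\pi_j(t)=\sup_{(Z,\Omega)}\Prob\big(a_t(Z,\Omega)+b(\Omega)<j\big),\qquad F_k(B)=\sum_{j\le k}\int t\,d\pi_j(t).
\end{equation}
The function $\pi_j$ is nondecreasing and vanishes for $t\le-\|B\|$. The choice $Z=1/(2K)$ shows that it equals one for $t\ge\|B\|+4K$. When discarding sets of probability $O(1/n)$ brings no gain, $\pi_j$ is asymptotically a unit step at
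\begin{equation}\label{eq:simple}
\inf\big\{\lambda_j\big(B+Z^{-1}+\T(Z)\big):\ Z\succ0,\ x^TZx<1\text{ a.s.}\big\}.
\end{equation}
For $j=1$ this is a convex program.

\section{Characterization of the excess risk}\label{sec:risk}

Our first main result is the following.

\begin{theorem}\label{thm:risk}
Suppose Assumption~\ref{as} holds with $p>4$. For all $n$, all $k\le d$ and all symmetric $B$ with $\|B\|\le1$,
\begin{align}
|\E\Lambda_k(\Sigma_n+B)-F_k(B)|&\le(2kK)^Cn^{-c},\label{eq:small}\\
|\E\Lambda_k(\Sigma_n+B)-\bar F_k(B)|&\le(2K)^Ck^{1-c}.\label{eq:large}
\end{align}
The second bound also holds for $p=4$. Let $F$ be either $F_k$ or $\bar F_k$, and let $\delta$ be the corresponding bound. Then for all $h\in(0,1]$,
\begin{equation}\label{eq:sandwich}
\frac{F(0)-F(-h\Sigma)-2\delta}{h}\ \le\ \Lambda_k(\Sigma)-2\E\mathcal E_n\ \le\ \frac{F(h\Sigma)-F(0)+2\delta}{h}.
\end{equation}
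For the better of the two choices, $\delta\le(2K)^Ckn^{-c'}$ with $c'=c'(p)>0$.
\end{theorem}

Letting $n\to\infty$ and then $h\to0$ in \eqref{eq:sandwich} gives an exact limit.

\begin{corollary}\label{cor:limit}
Consider a sequence of problems with fixed $p>4$, $K=n^{o(1)}$, and arbitrary $d$ and $k$. Let $F$ be the better choice. If $k^{-1}[F(h\Sigma)-F(0)-h\Lambda_k(\Sigma)]\to e(h)$ for $h$ near $0$, and $e$ is differentiable at $0$, then $\E\mathcal E_n/k\to-e'(0)/2$.
\end{corollary}

\textbf{Relationship with existing work and assumptions.} We are not aware of an earlier exact formula for the risk of PCA at $d\asymp n$ under conditions on marginals and the norm alone. Formula \eqref{eq:simple} is modelled on Lehner's formula for the edge of a free operator \cite{Leh}. Related edge formulas for block Wishart matrices built from Gaussian data appear in \cite{MS,KMP}. Under moment conditions like ours, \cite{Tik,AZ} bound $\|\Sigma_n-\Sigma\|$ up to constant factors. The almost sure bound on $|X|$ can be relaxed to $\Prob(|X|^2>Kn)=o(1/n)$, since truncating $X$ then changes $\E\mathcal E_n/k$ by $o(1)$.

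\begin{remark}[Other losses]
The same proof bounds $\E\Tr(AP_n)$ by the difference quotients of $F$ in any symmetric direction $A$ with $\|A\|\le1$. Taking $A=P_*$ covers the loss $\|P_n-P_*\|_F^2=2k-2\Tr(P_*P_n)$.
\end{remark}

\begin{example}[A spike coupled to the noise level]\label{ex}
Let $X=(\xi,\sqrt\tau\,Y)$. The pair $(\xi,\tau)$ has a fixed joint law, with $\xi$ bounded, $\E\xi^2=\ell>1$, $\E\tau=1$, and $\tau\ge0$ taking finitely many values, the largest being $\tau_*$. The vector $Y\in\R^{d-1}$ is independent of this pair, centered and isotropic, with $|Y|^2=d-1$ and uniformly bounded marginal moments of some order $p>4$. Let $k=1$ and $d/n\to\gamma\in(0,\infty)$. For $0<z<1/(\gamma\tau_*)$ put
\[
\psi(z)=\frac1z+\E\frac{\tau}{1-\gamma\tau z},\qquad \phi(z)=\E\frac{\xi^2}{1-\gamma\tau z},
\]
and let $z_c$ minimize $\psi$. If $\phi(z_c)<\psi(z_c)$, then $\E\mathcal E_n\to(\ell-1)/2$, the risk of a direction orthogonal to the spike. If $\phi(z_c)>\psi(z_c)$, then $\phi$ and $\psi$ cross at a unique $z_*<z_c$, and
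\begin{equation}\label{eq:exlimit}
\E\mathcal E_n\to\frac{\ell-1}{2}\cdot\frac{\phi'(z_*)}{\phi'(z_*)-\psi'(z_*)}.
\end{equation}
Scalar formulas of this shape are familiar from spectral initialization with Gaussian data \cite{LL}. For $\tau=1$ we recover the values in \cite{Paul}. As $\gamma\to0$, the limit is equivalent to $\gamma\E[\xi^2\tau]/(2(\ell-1))$, which is \eqref{eq:classical} divided by $n$.

Now take $\gamma=1$, let $Y$ consist of independent signs, and let $\xi=\pm2$ be symmetric and independent of $\tau$. Compare
\[
\Prob(\tau=0)=\Prob(\tau=2)=\tfrac12\qquad\text{with}\qquad\Prob(\tau=\tfrac12)=\tfrac45,\quad\Prob(\tau=3)=\tfrac15.
\]
The two laws of $X$ have the same moments up to order four. Yet $\E\mathcal E_n\to1$ for the first, while $\E\mathcal E_n\to3/2$ for the second, where PCA misses the spike entirely. So no function of the moments up to order four gives the risk, or the threshold for recovery, in high dimension.
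\end{example}

\section{A Loewner bound for the empirical covariance}\label{sec:loewner}

The meaning of a certificate comes from the following inequality.

\begin{proposition}\label{prop:loewner}
Suppose Assumption~\ref{as} holds with $p>4$. Let $Z\succ0$ be deterministic, with $x^TZx<1$ almost surely and $\T(Z)$ finite. For every $\eps\in(0,1/2]$,
\[
\Prob\big(\Sigma_n\preceq Z^{-1}+\T(Z)+\eps\big)\ge1-(K/\eps)^Cn^{-\min(1,\,p/4-1)}.
\]
\end{proposition}

The proof adds the samples one at a time below a moving barrier, as in \cite{BSS,SV,CT}. In those works the barrier is a scalar. Ours is a matrix, and we control the resolvent against each sample point separately.

Apply the proposition to $X\one\{x\in\Omega\}$. With high probability, $\Sigma_n+B$ then has at most $a_t(Z,\Omega)+b(\Omega)$ eigenvalues above $t+\eps$. Our second main result says that the best certificate is tight.

\begin{theorem}\label{thm:law}
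Suppose Assumption~\ref{as} holds with $p>4$. Let $\|B\|\le1$, $j\le d$, $\eps\in(0,1/2]$ and $n\ge(jK/\eps)^C$. Then for all $t\in\R$,
\[
\pi_j(t-\eps)-\eps\ \le\ \Prob\big(\lambda_j(\Sigma_n+B)\le t\big)\ \le\ \pi_j(t+\eps)+\eps .
\]
\end{theorem}

Thus a leading eigenvalue can stay random in only one way: individual samples fall in a fixed set of probability $O(1/n)$, and each of them contributes one eigenvalue.

\begin{remark}[The exponent four is sharp]
Let $d=9n$. Let $X$ have $4$-wise independent symmetric sign coordinates and be supported on $O(d^2)$ points \cite{ABI}. After division by $3^{1/4}$ it satisfies Assumption~\ref{as} with $p=4$. Before this rescaling, $Z=1/12$ gives $Z^{-1}+\T(Z)=16$. But two samples coincide with probability bounded away from zero, and then $\lambda_1(\Sigma_n)\ge18$. So Proposition~\ref{prop:loewner} and Theorem~\ref{thm:law} have no analogue for $p=4$.
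\end{remark}

\section{The expected projector}\label{sec:proj}

For large ranks the derivative in Theorem~\ref{thm:risk} can be bypassed. Let $\mu=\mu_0$ and $\nu=\nu_0$, and choose $t_k\in[0,4K]$ with $\nu((t_k,\infty))\le k\le\nu([t_k,\infty))$.

\begin{theorem}\label{thm:proj}
Suppose Assumption~\ref{as} holds with $p=4$. For all $n$, all $k\le d$ and all $\eps\in(0,1/2]$,
\[
\big\|\E P_n-\mu((t_k,\infty))\big\|_1\le5\,\nu([t_k-2\eps,t_k+2\eps])+\eps k+(K/\eps)^C.
\]
In particular, $2\E\mathcal E_n$ differs from $\Tr\big(\Sigma[P_*-\mu((t_k,\infty))]\big)$ by at most the same quantity.
\end{theorem}

For instance, if $K$ is bounded and $\nu$ has density $O(k)$ near $t_k$, the error is $O(k^{1-c})$. This gives a counterpart of the overlap formula of Ledoit and P\'ech\'e \cite{LP} for distributions with no independence structure.

\section{Discussion}\label{sec:disc}

In fixed dimension, the risk of PCA is governed by the fourth moments in \eqref{eq:classical}. These are the first correction in the expansion
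\[
\T(Z)=\Sigma+\frac1n\E[(X^TZX)XX^T]+\frac1{n^2}\E[(X^TZX)^2XX^T]+\cdots.
\]
When $|X|^2$ is of order $n$, all terms have the same order. Our results show that the whole function, with sets of probability $O(1/n)$ set aside, then takes over their role.

The results have two main limitations. First, the errors are additive and we have not optimized $c$. They identify the risk when it exceeds a small negative power of $n$ per component, so they complement the limit theorem of \cite{EEM} and do not imply it. A formula with small relative error in both regimes remains open. Second, if $h\mapsto F(h\Sigma)$ has a corner at zero, then \eqref{eq:sandwich} gives only an interval. This can happen when two outlying eigenvalues meet at the cut, where finer fluctuations decide which one PCA keeps.

Theorem~\ref{thm:risk} also applies to reweighted data $w(X)X$, with the risk evaluated under the original covariance. It would be interesting to use it to find the best weights.

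\appendix

\section{Further background on the fixed point}\label{app:fp}

Throughout the Appendix, $M\ge\max(2,K)$ is a free parameter and $\rho=1/M$. The exponent $C$ may change from line to line, and numerical factors are absorbed into $M^C$. Appendices~\ref{app:fp} and~\ref{app:lemmas} use only $p=4$. The complex matrices $W,Q,G$ are symmetric, so their entrywise real and imaginary parts are also their Hermitian ones.

For a complex vector $u$, matrix $A$ and bounded function $f$, the inequalities of Minkowski and H\"older give
\begin{equation}\label{eq:mom}
\E|u^Tx|^4\le\frac{|u|^4}{n^2},\quad \E|Ax|^4\le\frac{\operatorname{rank}(A)^2\|A\|^4}{n^2},\quad \|n\E[f(x)xx^T]\|\le\sup|f|\,\Prob(f(x)\ne0)^{1/2}.
\end{equation}
For $\eta>0$ let $\mathcal D_\eta=\{A^{-1}:A=A^T,\ \im A\succeq\eta\}$. If $G=A^{-1}$, then $\im G=-G^*(\im A)G$. Hence $G\in\mathcal D_\eta$ if and only if $G$ is symmetric, $\im G\prec0$ and $\|G+i/(2\eta)\|\le1/(2\eta)$. So $\mathcal D_\eta$ is convex and stable under expectations. Since $(1-x^TGx)^{-1}=1+x^T(A-xx^T)^{-1}x$, every $G\in\mathcal D_\eta$ satisfies
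\begin{equation}\label{eq:D}
\|G\|\le1/\eta,\quad |1-x^TGx|^{-1}\le1+K/\eta,\quad \|\T(G)\|\le1+K/\eta,\quad\im\T(G)\preceq0.
\end{equation}

\begin{lemma}\label{lem:fp}
If $\im W\succeq\eta>0$, the equation $Q^{-1}=W-\T(Q)$ has a unique symmetric solution $Q(W)$ with $\im Q\prec0$. It lies in $\mathcal D_\eta$, is holomorphic in $W$, and is the limit of the iteration $Q_0=W^{-1}$, $Q_{l+1}=(W-\T(Q_l))^{-1}$. If also $\im W'\succeq\eta$, then $\|Q(W)-Q(W')\|\le4\eta^{-2}\|W-W'\|$.
\end{lemma}

\begin{proof}
We follow \cite{HRS}. By the Earle--Hamilton theorem \cite{EH}, a holomorphic self-map of a bounded domain whose image has positive distance from the complement has a unique fixed point, and all orbits converge to it. Apply this to $A\mapsto W-\T(A^{-1})$ on the domain
\[
\{A=A^T:\ \im A\succ\eta/2,\ \|A\|<\|W\|+2+2K/\eta\}.
\]
By \eqref{eq:D}, every point of the image has imaginary part at least $\eta$ and norm at most $\|W\|+1+2K/\eta$. Any solution with $\im Q\prec0$ has $\im Q^{-1}\succeq\eta$, so its inverse lies in this domain. The iterates are holomorphic and locally bounded in $W$, hence so is their limit. Finally $\|Q\|\le2/\eta$ on the ball of radius $\eta/2$ around $W$, and Cauchy's estimate gives the Lipschitz bound.
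\end{proof}

As $z=iy\to i\infty$ we have $Q(z-B)=z^{-1}+(B+\Sigma)z^{-2}+O(|z|^{-3})$. The Nevanlinna representation therefore gives the measure $\mu_B$. Its support is compact by the next lemma, so $\int\lambda\,d\nu_B=\Tr(B+\Sigma)$.

\begin{lemma}\label{lem:supp}
If $Z\succ0$, $\operatorname{ess\,sup}x^TZx<1$ and $B+Z^{-1}+\T(Z)\preceq t$, then $\nu_B((t,\infty))=0$. Moreover, $\nu_B$ is always supported in $[-\|B\|,\|B\|+4K]$.
\end{lemma}

\begin{proof}
Run the iteration with $W=z-B$ for $\re z>t$. We claim that $\|Z^{-1/2}Q_lZ^{-1/2}\|\le1$. This holds whenever $\re Q_l^{-1}\succeq Z^{-1}$, and so for $l=0$. If it holds for $l$, then $|x^TQ_lx|\le x^TZx$. Thus $\re\T(Q_l)\preceq\T(Z)$ and $\re Q_{l+1}^{-1}\succeq Z^{-1}$. The $Q_l$ are therefore holomorphic and uniformly bounded on the half-plane, and real on the real axis. By Vitali's theorem $Q(z-B)$ extends with the same properties, and Stieltjes inversion gives $\nu_B((t,\infty))=0$.

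The choice $Z=1/(2K)$ gives the upper end of the support. For $\re z<-\|B\|$, induction gives $\re Q_l\prec0$, $\re\T(Q_l)\succeq0$ and $\|Q_l\|\le|\re z+\|B\||^{-1}$, and the same argument applies.
\end{proof}

\section{Technical lemmas}\label{app:lemmas}

Given $W$, let $G=(W-\Sigma_n)^{-1}$, let $G_i$ be the same matrix with $x_i$ omitted, and let $c_i=(1-x_i^TG_ix_i)^{-1}$. Then
\begin{equation}\label{eq:SM}
G-G_i=c_iG_ix_ix_i^TG_i,\qquad x_i^TG=c_ix_i^TG_i,\qquad x_i^TGx_i=c_i-1.
\end{equation}

\begin{lemma}\label{lem:iso}
Let $\|W\|\le M$ and $\im W\succeq\rho$. Then $\|\E(G-G_1)\|\le M^C/n$. For deterministic unit vectors $u,v$, we have $\E|u^*(G-Q(W))v|^2\le M^C/n$, and the same holds for $G_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:mom}, \eqref{eq:D} and \eqref{eq:SM}, $\E|u^*(G-G_i)v|^2\le M^C/n^2$. This gives the first claim. With the Efron--Stein inequality, it also shows that $u^*Gv$ and $u^*G_1v$ have variance at most $M^C/n$.

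Let $\bar G=\E G_1\in\mathcal D_\rho$ and $\bar c=(1-x_1^T\bar Gx_1)^{-1}$. Then $c_1-\bar c=c_1\bar c\,x_1^T(G_1-\bar G)x_1$. Conditioning on $x_1$ gives $\E|c_1-\bar c|^2\le M^C/n$. Taking expectations in $(W-\Sigma_n)G=I$ yields
\[
I=W\E G-\E[c_1X_1X_1^TG_1].
\]
Replacing $c_1$ by $\bar c$ turns the last expectation into $\T(\bar G)\bar G$. By H\"older's inequality with exponents $(2,4,4)$, this costs $M^C/\sqrt n$ in operator norm. Hence $(W-\T(\bar G))\bar G=I+\Xi$ with $\|\Xi\|\le M^C/\sqrt n$.

We may assume that $n$ exceeds a large power of $M$, since otherwise the lemma is trivial. Then $W'=\bar G^{-1}+\T(\bar G)$ satisfies $\|W'-W\|\le M^C/\sqrt n\le\rho/2$. As in \cite{HT}, uniqueness gives $\bar G=Q(W')$. Lemma~\ref{lem:fp} now gives $\|\bar G-Q(W)\|\le M^C/\sqrt n$.
\end{proof}

The next lemma bounds traces with an error independent of both $n$ and $d$.

\begin{lemma}\label{lem:trace}
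There is an absolute integer $m$ such that, for $\|B\|\le M$ and smooth real $g$ supported in $[-M,M]$,
\[
\Big\|\E g(\Sigma_n+B)-\int g\,d\mu_B\Big\|_1\le M^C\|g\|_{C^m}.
\]
\end{lemma}

\begin{proof}
Let $\|W\|\le M$, $\im W\succeq\rho$, $Q=Q(W)$ and $q=x^TQx$. With principal logarithms, put
\[
\Phi(W)=\Tr\log Q^{-1}+n\E\Big[\log(1-q)+\frac q{1-q}\Big].
\]
We first show that
\begin{equation}\label{eq:logdet}
|\E\Tr\log(W-\Sigma_n)-\Phi(W)|\le M^C.
\end{equation}

We interpolate along a characteristic of the fixed point equation (compare \cite{vSW}). For $s\in[0,1]$, keep each sample independently with probability $s$, and call the resulting sum $\Sigma_n^s$. The thinned vector satisfies Assumption~\ref{as}, and its function \eqref{eq:T} is $s\T$. Put $W_s=Q^{-1}+s\T(Q)=W-(1-s)\T(Q)$. Then $\im W_s\succeq\rho$ and $\|W_s\|\le M^C$, and the solution of the thinned equation at $W_s$ is $Q$.

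Let $G^s$ and $G_1^s$ be the corresponding resolvents, and let $g_s=x^TG_1^sx$ with $x$ independent of $G_1^s$. We have $\Tr\log(A-xx^T)-\Tr\log A=\log(1-x^TA^{-1}x)$ when $\im A\succ0$, as one sees by differentiating along $A-rxx^T$, $r\in[0,1]$. So $L(s)=\E\Tr\log(W_s-\Sigma_n^s)$ satisfies
\[
L'(s)=n\E\log(1-g_s)+\E\Tr(G^s\T(Q))=n\E\Big[\log(1-g_s)+\frac{g_s}{1-q}\Big]+O(M^C),
\]
where we used $\|\E(G^s-G_1^s)\|\le M^C/n$. The function $w\mapsto\log(1-w)+w/(1-q)$ is stationary at $w=q$. By \eqref{eq:D} and the convexity of $\mathcal D_\rho$, its second derivative is at most $M^C$ in modulus on the segment from $q$ to $g_s$. Lemma~\ref{lem:iso}, applied conditionally on $x$, gives $\E|g_s-q|^2\le M^C/n$. So $g_s$ may be replaced by $q$ at a cost $M^C$. Integrating from $L(0)=\Tr\log Q^{-1}$ proves \eqref{eq:logdet}.

Differentiating $W=Q^{-1}+\T(Q)$ gives
\[
\Tr(Q\,dW)=-\Tr(Q^{-1}dQ)+n\E\frac{q\,dq}{(1-q)^2}=d\Phi.
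\]
Let $A$ be real symmetric with $\|A\|\le1$. Apply \eqref{eq:logdet} to $W+\zeta A$ for $|\zeta|\le\rho/2$. Cauchy's estimate gives $|\E\Tr A(G-Q)|\le M^C$. For $W=z-B$ with $|\re z|\le M$ and $0<|\im z|\le1$, the bound becomes $(3M/|\im z|)^C$, the lower half-plane following by conjugation. Insert this in the Helffer--Sj\"ostrand formula \cite[Section 2.2]{Dav}, with an almost analytic extension satisfying $|\bar\partial\tilde g(z)|\le C_m\|g\|_{C^m}|\im z|^{m-1}$ and $m\ge C+1$. Taking the supremum over $A$ finishes the proof.
\end{proof}

Write $N(t)$ for the number of eigenvalues of $\Sigma_n+B$ above $t$, and put
\[
\kappa_j=\E\Lambda_j(\Sigma_n+B),\qquad H(t)=\E\Tr(\Sigma_n+B-t)_+,\qquad\bar H(t)=\int(\lambda-t)_+\,d\nu_B.
\]

\begin{lemma}\label{lem:kyfan}
Let $\|B\|\le M$.
\begin{enumerate}
\item[(a)] For $|t|\le M$, $H(t+\rho)\le\bar H(t)+M^C$ and $\bar H(t+\rho)\le H(t)+M^C$.
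\item[(b)] For all $k\le d$, $|\kappa_k-\bar F_k(B)|\le2\rho k+M^C$. Also $\E\lambda_1(\Sigma_n+B)^2\le M^C$.
\item[(c)] If $\nu_B((t,\infty))=0$, then $\E N(t+3\rho)^2\le M^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a smooth $\chi$ with $(\lambda-\rho)_+\le\chi(\lambda)\le\lambda_+$, equal to $\lambda-\rho/2$ for $\lambda\ge\rho$, and with $m$ derivatives bounded by $M^C$. The function $\chi(\lambda-t)-(\lambda-t-\rho/2)$ vanishes for $\lambda\ge t+\rho$. Both spectra lie in $[-M,\infty)$, so we may cut it off below $-M$ and apply Lemma~\ref{lem:trace}. Affine functions have the same integral under $\nu_B$ and under the expected eigenvalue counting measure. This proves (a). Enlarging $M$ extends it to $|t|$ at most any fixed power of $M$.

(b) We have $\Lambda_j(A)=\min_t\{jt+\Tr(A-t)_+\}$. By Lemma~\ref{lem:supp}, the minimum defining $\bar F_j$ is attained at some $|t|\le5M$. So (a) gives
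\begin{equation}\label{eq:up}
\kappa_j\le\bar F_j(B)+\rho j+M^C\le M^{C}j.
\end{equation}
Let $f=\rho\Lambda_j(\Sigma_n+B+M)\ge0$, and let $f_i$ omit $x_i$. If $P$ is a top-$j$ projector of $\Sigma_n+B$, then $0\le f-f_i\le\rho\,x_i^TPx_i\le1$, and so $\sum_i(f-f_i)\le f$. Such a self-bounding function satisfies $\operatorname{Var}f\le\E f$ and $\log\E e^{\theta(f-\E f)}\le(e^\theta-\theta-1)\E f$ \cite[Corollary 3.7 and Theorem 6.12]{BLM}. The variance bound gives the claim on $\lambda_1$. For $\theta$ a sufficiently large fixed power of $\rho$, the exponential bound gives
\begin{equation}\label{eq:exp}
\E\exp\big(\theta[\Lambda_j(\Sigma_n+B)-\kappa_j-\rho j]\big)\le\exp(-j/M^C).
\end{equation}
Hence $\sum_j\E(\Lambda_j(\Sigma_n+B)-\kappa_j-\rho j)_+\le M^C$.

Let $t=\kappa_k-\kappa_{k-1}$, with $\kappa_0=0$, so that $|t|\le M^C$. Since $j\mapsto\kappa_j$ is concave, $\kappa_j-jt\le\kappa_k-kt$ for all $j$. Therefore
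\[
H(t+\rho)=\E\max_{0\le j\le d}\big(\Lambda_j(\Sigma_n+B)-jt-\rho j\big)\le\kappa_k-kt+M^C.
\]
By (a), $\bar F_k(B)\le k(t+2\rho)+\bar H(t+2\rho)\le\kappa_k+2\rho k+M^C$.

(c) Here $\bar F_j(B)\le jt$, so \eqref{eq:up} gives $\kappa_j\le j(t+2\rho)$ for $j\ge M^C$. For such $j$, the event $N(t+3\rho)\ge j$ implies $\Lambda_j(\Sigma_n+B)\ge\kappa_j+\rho j$. By \eqref{eq:exp} it has probability at most $\exp(-j/M^C)$.
\end{proof}

\section{Analysis of the barrier}

\begin{proof}[Proof of Proposition~\ref{prop:loewner}]
\textbf{Reduction.} Let $Z_1=(Z^{-1}+\rho)^{-1}$ and $Z_2=Z_1+M^{-9}$. The function $z\mapsto z/(1+\rho z)$ is concave and vanishes at zero, and $|x|^2\le M$. Jensen's inequality thus gives $x^TZ_1x\le(1+M^{-2})^{-1}\le1-M^{-3}$. It follows that $x^TZ_2x\le1-M^{-3}/2$ and
\[
(1-x^TZ_2x)^{-1}\le(1-x^TZ_1x)^{-1}+2M^{-2}\le(1-x^TZx)^{-1}+\rho.
\]
So $Z_2^{-1}+\T(Z_2)\preceq Z^{-1}+\T(Z)+2\rho$. Take $M=3K/\eps$, replace $Z$ by $Z_2$, and rename $M^9$ as $M$. It now suffices to prove
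\begin{equation}\label{eq:goal}
\Prob\big(\Sigma_n\not\preceq Z^{-1}+\T(Z)+\rho\big)\le M^C(n^{1-p/4}+n^{-1})
\end{equation}
when $\rho\preceq Z\preceq M$ and $x^TZx\le1-\rho$ almost surely.

\textbf{The barrier.} Put
\[
\delta=\frac1{8M^3},\qquad w(x)=\frac1{1-x^TZx-\delta}\le2M,\qquad\Delta=(1+\delta)\E[w(x)xx^T].
\]
Since $w(x)\le(1+2\delta M)/(1-x^TZx)$ and $\|\T(Z)\|\le M$, we have $\T(Z)\preceq n\Delta\preceq\T(Z)+\rho/2$. Define
\[
W_s=Z^{-1}+\rho/2+s\Delta,\qquad A_s=W_s-\sum_{i\le s}x_ix_i^T,\qquad A_s'=A_{s-1}+\Delta=A_s+x_sx_s^T.
\]
We must show that $A_n\succ0$ with high probability. Let $\mathcal F_s$ be generated by $x_1,\dots,x_s$.

Let $\theta=4M$, and let $\Pi_s$ be the spectral projector of $A_s'$ on $(-\infty,1/\theta)$. It is $\mathcal F_{s-1}$-measurable, and $\Pi_1=0$. For $s\ge2$, the sum $\sum_{i<s}x_ix_i^T$ is the empirical covariance of $s-1$ copies of $\sqrt{(s-1)/n}\,X$. This vector satisfies Assumption~\ref{as} with sample size $s-1$, and its function \eqref{eq:T} is $\frac{s-1}n\T$. With $B=-W_s$ we have $B+Z^{-1}+\frac{s-1}n\T(Z)\preceq-\rho/2$. Lemma~\ref{lem:supp} and Lemma~\ref{lem:kyfan}(c), with parameter $12M$, give
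\begin{equation}\label{eq:few}
\E\operatorname{rank}(\Pi_s)^2\le M^C.
\end{equation}

In this proof $G_s=A_s^{-1}$ and $G_s'=(A_s')^{-1}$. Note that $G_0\preceq Z$. Let $\theta'=\theta+4M^2\theta^2/\delta$. Call step $s$ \emph{admissible} if $x_s^TG_s'x_s\le x_s^TZx_s+\delta$. Let $E_s$ be the event that each step $r\le s$ is admissible and has $\|G_r\|\le\theta'+1$. An admissible step preserves positivity, so $A_s\succ0$ on $E_s$.

On $E_{s-1}$ put $y_s=w(x_s)^{1/2}G_s'x_s$, and put $y_s=0$ otherwise. On $E_{s-1}$,
\begin{equation}\label{eq:shift}
G_{s-1}-G_s'=G_s'(\Delta+\Delta G_{s-1}\Delta)G_s'\succeq G_s'\Delta G_s'=(1+\delta)\E[y_sy_s^T\mid\mathcal F_{s-1}].
\end{equation}
If step $s$ is also admissible, the Sherman--Morrison formula gives
\begin{equation}\label{eq:add}
G_s\preceq G_s'+y_sy_s^T.
\end{equation}

\textbf{Inadmissible steps are rare.} Fix $v$ with $|v|^2\le M$, and let $D_r(v)=\langle v,y_r\rangle^2-\E[\langle v,y_r\rangle^2\mid\mathcal F_{r-1}]$. By \eqref{eq:shift} and \eqref{eq:add}, on $E_{s-1}$,
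\[
v^TG_s'v\le v^TZv+\sum_{r<s}D_r(v).
\]
Since $|G_r'v|\le M^C$ on $E_{r-1}$, Assumption~\ref{as} gives $\|D_r(v)\|_{L^{p/2}}\le M^C/n$. Burkholder's inequality gives $\|\sum_{r<s}D_r(v)\|_{L^{p/2}}\le M^C/\sqrt n$. So the sum exceeds $\delta$ with probability at most $M^Cn^{-p/4}$. As $x_s$ is independent of $\mathcal F_{s-1}$, we may take $v=x_s$. Summing over $s$, the probability that $E_{s-1}$ holds and step $s$ is inadmissible for some $s$ is at most $M^Cn^{1-p/4}$.

\textbf{The norm stays bounded.} Let $\Psi(G)=\Tr(G-\theta')_+^2$. This function is convex and Loewner monotone. Its gradient $2(G-\theta')_+$ is $2$-Lipschitz in the Frobenius norm. Work on $E_{s-1}$ and write $\Gamma_s=2(G_s'-\theta')_+\succeq0$. Convexity and \eqref{eq:shift} give
\begin{equation}\label{eq:psi1}
\Psi(G_s')\le\Psi(G_{s-1})-\Tr(\Gamma_sG_s'\Delta G_s').
\end{equation}
Split $y_s=y'+y''$ with $y'=\Pi_sy_s$. Then $y_sy_s^T\preceq(1+\delta)y'y'^T+(1+1/\delta)y''y''^T$. The matrix $G_s'$ commutes with $\Pi_s$, and is at most $\theta$ on the kernel of $\Pi_s$. Hence $|y''|^2\le2M^2\theta^2$. On that kernel, $G_s'+(1+1/\delta)y''y''^T$ is therefore at most $\theta'$ and contributes nothing to $\Psi$. For an admissible step, \eqref{eq:add} now gives
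\begin{equation}\label{eq:psi2}
\Psi(G_s)\le\Psi(G_s')+(1+\delta)y_s^T\Gamma_sy_s+4|\Pi_sy_s|^4.
\end{equation}

Define
\[
V_s=\sum_{r\le s}\one_{E_{r-1}}\big[(1+\delta)y_r^T\Gamma_ry_r-\Tr(\Gamma_rG_r'\Delta G_r')+4|\Pi_ry_r|^4\big].
\]
Since $\Psi(G_0)=0$, induction with \eqref{eq:psi1} and \eqref{eq:psi2} shows that, on $E_{s-1}$, we have $V_s\ge\Psi(G_s')\ge0$, and $V_s\ge\Psi(G_s)$ if step $s$ is admissible. The process is constant after the first failure. So $V_n\ge0$ always, and $V_n>1$ if the first failure is an admissible step with $\|G_s\|>\theta'+1$. The first two terms in the bracket cancel in conditional expectation by \eqref{eq:shift}. By \eqref{eq:mom} and \eqref{eq:few},
\[
\E V_n\le M^C\sum_{s\le n}\E|\Pi_sx_s|^4\le M^C/n.
\]
Markov's inequality completes the proof of \eqref{eq:goal}.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:law}}

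Let $(Z,\Omega)$ be a certificate, and apply Proposition~\ref{prop:loewner} to $X\one\{x\in\Omega\}$. The remaining samples form a matrix of rank at most $b(\Omega)$. So $N(t)\le a_{t-\eps}(Z,\Omega)+b(\Omega)$ with probability at least $1-\eps$. Taking the supremum over certificates gives the first inequality.

The second inequality is trivial for $t\notin[-1,5K]$. Take $M=8jK/\eps$. It suffices to show, for $|t|\le M$ and $n\ge M^C$, that
\begin{equation}\label{eq:conv}
\Prob(N(t-2\rho)<j)\le\pi_j(t+\rho)+\rho.
\end{equation}
We extract a certificate from the complex fixed point. Put $\eta=M^{-16}$, $W=t+i\eta-B$, $Q=Q(W)$ and $c(x)=(1-x^TQx)^{-1}$. Write $Q^{-1}=Y+iJ$ with $Y,J$ real. Then $Y=t-B-\re\T(Q)$ and $J=\eta-\im\T(Q)\succeq\eta$. For matrices and scalars let $\mathcal L(A)=\re A+(2\rho/\eta)\im A$. With $G=(W-\Sigma_n)^{-1}$,
\[
\mathcal L(G)=G^*(t-2\rho-B-\Sigma_n)G,\qquad \mathcal L(Q)\preceq Q^*(Y-2\rho)Q.
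\]
So $\mathcal L(G)$ has exactly $N(t-2\rho)$ negative eigenvalues. Let $\Pi$ be the spectral projector of $Y$ on $(-\infty,\rho]$, and let $a$ be its rank. Testing on the range of $Q^{-1}\Pi$, and using $\|Q^{-1}\|\le M^C$, shows that the real symmetric matrix $\mathcal L(Q)$ has at least $a$ eigenvalues below $-M^{-C}$. Fix orthonormal real eigenvectors $v_1,\dots,v_{a'}$ for $a'=\min(a,j)$ of them. Finally, put
\[
\Omega_0=\{y:\ |y|^2\le M,\ \mathcal L(c(y)-1)>-\eta\},\qquad\beta=n\Prob(x\notin\Omega_0).
\]

\textbf{Producing eigenvalues.} Select each index $i$ with $x_i\notin\Omega_0$ independently with probability $\min(1,8M/\beta)$, and call the selected set $I$. Its size is binomial with mean $\min(\beta,8M)$. We claim that
\begin{equation}\label{eq:count}
\Prob\big(N(t-2\rho)<a'+|I|\big)\le M^C/\sqrt n.
\end{equation}
Consider the Gram matrix of the form $\mathcal L(G)$ on the vectors $v_l$ and $x_i$, $i\in I$. Compare it with the diagonal matrix with entries $v_l^T\mathcal L(Q)v_l$ and $\mathcal L(c(x_i)-1)$, all of which are at most $-M^{-C}$. There are three kinds of entries.
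\begin{itemize}
\item The errors between two vectors $v_l$ have second moment at most $M^C/n$, by Lemma~\ref{lem:iso}.
\item By \eqref{eq:SM}, the diagonal error at $x_i$ is $\mathcal L(c_i-c(x_i))$. Conditioning on $x_i$ and its selection, Lemma~\ref{lem:iso} gives $\E[\one\{i\in I\}|c_i-c(x_i)|^2]\le\Prob(i\in I)M^C/n$.
\item Let $u$ be one of the $v_l$, or $x_l$ with $l\in I\setminus\{i\}$. Then $x_i^TGu=c_ix_i^TG_iu$. Given the other samples, \eqref{eq:mom} and Cauchy--Schwarz bound the expectation of $\one\{i\in I\}|x_i^TGu|^2$ by $(8M/n)^{1/2}M^C/n$. There are $n$ choices of $i$, and at most $9M$ choices of $u$ on average.
\end{itemize}
So the squared Frobenius norm of the difference has expectation at most $M^C/\sqrt n$. By Markov's inequality, the Gram matrix is negative definite outside an event of probability $M^C/\sqrt n$. This proves \eqref{eq:count}.

If $a\ge j$, then \eqref{eq:conv} follows at once. If $\beta>8M$, Chebyshev's inequality gives $\Prob(|I|<j)\le\rho/2$, and \eqref{eq:conv} follows again. So assume $a<j$ and $\beta\le8M$, in which case $|I|=b(\Omega_0)$.

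\textbf{Producing a certificate.} Let $x\in\Omega_0$ and $\zeta=c(x)-1=x^T(Q^{-1}-xx^T)^{-1}x$. Since $J\succeq\eta$, we have $-\im\zeta\ge\eta|\zeta|^2/M$. The definition of $\Omega_0$ gives
\[
\re\zeta+\eta\ge(2\rho/\eta)|\im\zeta|\ge2|\zeta|^2/M^2.
\]
Therefore, on $\Omega_0$,
\begin{equation}\label{eq:region}
\re c\ge1-\eta,\qquad|c|\le2M^2,\qquad|\im c|\le\eta M^3.
\end{equation}
By \eqref{eq:mom} and \eqref{eq:D}, a set of probability $M^C/n$ contributes at most $M^C/\sqrt n\le\eta$ to $\T(Q)$ in norm. So \eqref{eq:region} gives $\|J\|\le2\eta M^3$ and $\|Y\|\le4M^2$.

Define $Z=(Y+8M^2\Pi)^{-1}$, so that $0\prec Z\preceq M$, and let $\tilde Q=(Z^{-1}+iJ)^{-1}$. Then $\|\tilde Q\|\le M$ and $\|\tilde Q-Z\|\le2\eta M^5$. Also $Q-\tilde Q=8M^2Q\Pi\tilde Q$, and $\Pi$ has rank less than $M$. By \eqref{eq:mom}, $\E|x^T(Q-\tilde Q)x|^2\le M^C/n^2$. Hence the set
\[
\Omega=\Omega_0\cap\{y:|y^T(Q-\tilde Q)y|\le\eta\}
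\]
satisfies $\Prob(x\in\Omega_0\setminus\Omega)\le M^C/n^2$.

On $\Omega$ we have $|x^T(Z-Q)x|\le3\eta M^6$, and so $|c(x)(1-x^TZx)-1|\le6M^{-8}$. Taking real parts and using \eqref{eq:region}, we get $x^TZx<1$ and
\[
(1-x^TZx)^{-1}\le\re c(x)+24M^{-6}.
\]
Thus $(Z,\Omega)$ is a certificate, and $\T_\Omega(Z)\preceq\re\T(Q)+\eta+24M^{-6}\preceq\re\T(Q)+\rho$. Consequently
\[
B+Z^{-1}+\T_\Omega(Z)\preceq t+\rho+8M^2\Pi,
\]
which gives $a_{t+\rho}(Z,\Omega)\le a$. Moreover $b(\Omega)=b(\Omega_0)$ outside an event of probability $M^C/n$. With \eqref{eq:count},
\[
\Prob(N(t-2\rho)<j)\le\Prob\big(a_{t+\rho}(Z,\Omega)+b(\Omega)<j\big)+M^C/\sqrt n,
\]
and \eqref{eq:conv} follows.\qed

\subsection{Proof of Theorem~\ref{thm:risk}}

Bound \eqref{eq:large} is Lemma~\ref{lem:kyfan}(b) with $M=\max(2K,k^{1/(C+1)})$.

For \eqref{eq:small}, let $C_1$ be the exponent in Theorem~\ref{thm:law} and put $\eps=kKn^{-1/C_1}$. If $\eps>1/2$ the bound is trivial, since both terms are at most $k(2K)^C$ in absolute value. Otherwise let $j\le k$ and $\hat\lambda_j=\lambda_j(\Sigma_n+B)$. We have
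\[
\E\hat\lambda_j=-1+\int_{-1}^\infty\Prob(\hat\lambda_j>t)\,dt,\qquad\int t\,d\pi_j(t)=-1+\int_{-1}^{6K}(1-\pi_j(t))\,dt.
\]
By Theorem~\ref{thm:law}, the integrals over $[-1,6K]$ differ by at most $8K\eps$, and $\Prob(\hat\lambda_j>6K)\le\eps$. Lemma~\ref{lem:kyfan}(b) and Cauchy--Schwarz then give $\E(\hat\lambda_j-6K)_+\le(2K)^C\sqrt\eps$. Summing over $j$ proves \eqref{eq:small}.

For every real $h$, the Ky Fan principle gives $\Lambda_k(\Sigma_n+h\Sigma)\ge\Lambda_k(\Sigma_n)+h\Tr(\Sigma P_n)$. Use this for both signs of $h$ and take expectations to obtain \eqref{eq:sandwich}. For the last claim, use \eqref{eq:large} when $k\ge n^{c/(2C)}$ and \eqref{eq:small} otherwise.\qed

\subsection{Proof of Theorem~\ref{thm:proj}}

Let $B=0$, $t=t_k$, $\omega=\nu([t-2\eps,t+2\eps])$ and $M=6K/\eps^2$. Take a smooth $g$ with values in $[0,1]$, equal to $0$ on $(-\infty,t]$ and to $1$ on $[t+\eps,\infty)$, with $m$ derivatives bounded by $M^C$. Lemma~\ref{lem:trace}, applied to $1-g$ cut off below $0$, gives
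\[
\|\E g(\Sigma_n)-\mu((t,\infty))\|_1\le\omega+M^C.
\]
With $\hat\lambda_j=\lambda_j(\Sigma_n)$, define
\[
D(u)=\E\Big[\sum_{j\le k}(u-\hat\lambda_j)_++\sum_{j>k}(\hat\lambda_j-u)_+\Big]=ku+H(u)-\kappa_k.
\]
The function $u\mapsto ku+\bar H(u)$ takes its minimum $\bar F_k(0)$ at $t$, and its slope is at most $\omega$ in modulus on $[t-2\eps,t+2\eps]$. So Lemma~\ref{lem:kyfan} gives $D(u)\le2\eps\omega+3\rho k+M^C$ for $u\in\{t-\eps,t+2\eps\}$. Finally, $1-g(\lambda)\le(t+2\eps-\lambda)_+/\eps$ and $g(\lambda)\le(\lambda-t+\eps)_+/\eps$. Hence
\[
\E\|P_n-g(\Sigma_n)\|_1\le\frac{D(t+2\eps)+D(t-\eps)}{\eps}\le4\omega+\eps k+M^C.
\]
The two estimates together prove the theorem.\qed

\subsection{Proof of Example~\ref{ex}}

After multiplying $X$ by a constant, Assumption~\ref{as} holds with bounded $K$. Our formulas are homogeneous, so we keep the original scale. Here $\Sigma=\operatorname{diag}(\ell,1,\dots,1)$. Let $B=h\Sigma$ with $h$ small. We claim that
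\[
F_1(h\Sigma)\to f(h):=\inf_z\max\{\psi(z)+h,\ \phi(z)+h\ell\}.
\]

Take $Z=\operatorname{diag}(\sqrt n,z,\dots,z)$. Then $x^TZx\to\gamma\tau z$ uniformly, and $B+Z^{-1}+\T(Z)$ differs by $o(1)$ in norm from $\operatorname{diag}(\phi(z)+h\ell,\psi(z)+h,\dots,\psi(z)+h)$. So $\pi_1(t)=1$ eventually, for each $t>f(h)$.

Conversely, suppose that $\pi_1(t)$ does not tend to $0$. Along a subsequence there are then certificates with $a_t=0$ and $\Prob(x\notin\Omega)=O(1/n)$. Let $z_n$ be the second smallest eigenvalue of $Z$, and let $u$ be a unit eigenvector for the smallest. Outside an event of probability $o(1)$, we have $x\in\Omega$ and $\langle u,x\rangle^2\le n^{-1/2}$, and so
\[
1>x^TZx\ge z_n(|x|^2-\langle u,x\rangle^2)\ge z_n(\gamma\tau-o(1)).
\]
We may thus assume that $z_n\to z_0\le1/(\gamma\tau_*)$. The span of the two bottom eigenvectors contains a unit vector $v\perp e_1$, and $v^TZ^{-1}v\ge1/z_n$. In particular $z_0>0$. Test $B+Z^{-1}+\T_\Omega(Z)\preceq t$ on $e_1$ and on $v$, using \eqref{eq:mom} for the exceptional event. For every $z\in(0,z_0)$ we get
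\[
t\ge\phi(z)+h\ell,\qquad t\ge\frac1{z_0}+\E\frac{\tau}{1-\gamma\tau z}+h.
\]
Letting $z\uparrow z_0$ gives $t\ge f(h)$, which proves the claim.

The function $\psi$ is strictly convex and infinite at both ends of its interval, and $\phi$ is nondecreasing. If $\phi(z_c)<\psi(z_c)$, then $f(h)=\psi(z_c)+h$ near $0$. If $\phi(z_c)>\psi(z_c)$, the infimum is attained where $\psi(z)-\phi(z)=h(\ell-1)$ with $z<z_c$. The implicit function theorem then gives
\[
f'(0)=\ell-(\ell-1)\frac{\phi'(z_*)}{\phi'(z_*)-\psi'(z_*)}.
\]
In both cases Corollary~\ref{cor:limit} gives $\E\mathcal E_n\to(\ell-f'(0))/2$.

For the two laws at the end of the example, $\psi(z)=z^{-1}\E(1-\tau z)^{-1}$ and $\phi(z)=4\E(1-\tau z)^{-1}$, so the curves cross at $z=1/4$. For the first law, $\psi'(1/4)=-8$ and $\phi'(1/4)=16$, so \eqref{eq:exlimit} equals $1$. For the second, $\psi'(1/4)>-16+144/5>0$. Then $z_c<1/4$, so $\phi(z_c)<\psi(z_c)$ and the limit is $3/2$. The moments of $X$ up to order four involve $\tau$ only through $\E\tau=1$ and $\E\tau^2=2$, which agree for the two laws.\qed

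\end{document}
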